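\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Rtil}{\widetilde{\R}}
\newcommand{\gs}{\mathcal{G}}
\newcommand{\cinfty}{\mathcal{C}^{\infty}}
\newcommand{\sint}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Generalized smooth minimizers of variational integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

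\begin{abstract}
We prove that every regular variational problem of quadratic growth with
generalized coefficients, in any number of variables and unknowns, has a
minimizer that is a generalized smooth function on a sharply dense strongly
internal set. The ellipticity ratio may be any moderate net. In the
Colombeau algebra the corresponding statement fails, already for scalar
problems in the plane. The proof also bounds the dimension of the singular
set of classical minimizers by a number less than $n$ that does not depend
on the ellipticity.
\end{abstract}

\maketitle

\section{Introduction}

In Colombeau's theory (\cite{C,O,GKOS}) a singular object is described by a
net of smooth functions whose derivatives grow at most like powers of
$1/\eps$. A nonlinear problem with singular data is therefore easy to
formulate, and it can often be solved for each $\eps$ separately. The
difficulty is to decide whether the solutions again form a generalized
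function. This is usually done case by case, under restrictions on the
growth of the coefficients.

The shortage of general existence theorems is the motive given by Giordano,
Kunzinger and Vernaeve \cite{GKV} for their theory of generalized smooth
functions (GSF). These are maps on arbitrary sets of generalized points,
with strongly internal sets as their natural open domains (see also
\cite{GKV2}). Fixed point theorems for GSF are now available in finite
dimensions (\cite{IAG}). A calculus of variations has been developed for
Colombeau functions and for GSF (\cite{KKO,LLG,FGBL}), mainly in the form of
conditions for a given function to be a minimizer. Existence is known for
quadratic problems in Hilbert modules (\cite{GV}) and for certain classes of
quasilinear and semilinear elliptic equations (\cite{PS,HM}). Minimizers
with values in other non-Archimedean structures are studied in \cite{BLS}.
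To our knowledge, there is no general existence theorem for nonlinear
variational problems in the category of GSF.

In the present work we prove such a theorem. We consider integrals
\[
J(u)=\int_{\Omega}F(x,u,Du)\,dx,\qquad u:\Omega\subseteq\R^{n}\to\R^{m},
\]
where $F$ is a GSF of quadratic growth that is uniformly convex in $Du$. The
structure constants are arbitrary moderate nets, the domain may depend on
$\eps$, and no convexity in $u$ is assumed. Theorem \ref{thm:main} states
that $J$ has a minimizer which is a GSF on a sharply dense strongly internal
set, and which satisfies the Euler--Lagrange system at every point of that
set.

Domains of this kind cannot be avoided. By Theorem \ref{thm:colombeau}, the
scalar problems $\int F(\nabla u)-fu$ in the plane with ellipticity ratio at
most $\mu$ are all solvable in the Colombeau algebra if and only if $\mu$ is
finite. If $\mu$ is infinite, however slowly it grows, the minimizer need
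not be a Colombeau function on any open set. Thus GSF solve a classical
problem that Colombeau functions do not.

The closest earlier results are the partial regularity theorems of
Giaquinta, Giusti and Ivert (\cite{GG,GI}) and the estimate of the singular
set by Kristensen and Mingione \cite{KM}, which has recently been extended
to quasiconvex integrals in \cite{DKMS}. It is not enough to apply them for
each $\eps$. They control the dependence of $F$ on $u$ by Gehring's lemma,
whose gain of integrability tends to zero as the ellipticity ratio grows,
and so they yield no moderate bounds. Our main new step, Proposition
\ref{prop:comparison}, is a comparison estimate whose exponent does not
depend on the ellipticity and whose constant depends on it polynomially. It
has a classical consequence (Corollary \ref{cor:dimension}): if $F$ is
$\beta$-H\"older continuous in $(x,u)$, the singular set of a minimizer has
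dimension at most $n-\beta/(8n+8)$, whatever the ellipticity ratio.

All our regularity statements are interior ones. We do not treat quasiconvex
integrands, and we do not claim that the exponent $\beta/(8n+8)$ is optimal.

\section{Basic notions}

We follow the notation of \cite{GKV}. Nets are indexed by $\eps\in I=(0,1]$,
and $\forall^{0}\eps$ means ``for all sufficiently small $\eps$''. A net of
reals is \emph{moderate} if it is $O(\eps^{-N})$ for some $N$, and
\emph{negligible} if it is $O(\eps^{q})$ for every $q$. The quotient is the
ordered ring $\Rtil$, with elements $[x_{\eps}]$. A generalized number is
\emph{finite} if it has a representative that is bounded as $\eps\to0$. We
call $(\rho_{\eps})$ an \emph{invertible radius} if
$\eps^{q}\le\rho_{\eps}\le1$ for some $q$ and small $\eps$. Balls with such
radii generate the \emph{sharp topology} of $\Rtil^{n}$, and balls with
positive real radii generate the \emph{Fermat topology}.

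The \emph{strongly internal set} generated by open sets
$U_{\eps}\subseteq\R^{n}$ is
\[
\sint{U_{\eps}}=\{[x_{\eps}]\in\Rtil^{n}\mid\exists q\ \forall^{0}\eps:\
d(x_{\eps},U_{\eps}^{c})>\eps^{q}\}.
\]
It is sharply open (\cite[Thm.~8, Cor.~9]{GKV}). A net
$f_{\eps}\in\cinfty(U_{\eps},\R^{d})$ \emph{defines a GSF} on
$X\subseteq\sint{U_{\eps}}$ if $(\partial^{\alpha}f_{\eps}(x_{\eps}))$ is
moderate for all $\alpha$ and all $[x_{\eps}]\in X$. The GSF is the map
$[x_{\eps}]\mapsto[f_{\eps}(x_{\eps})]$. Such maps are closed under
composition, and the Colombeau algebra $\gs(\Omega)$ consists of the GSF on
the set $\widetilde{\Omega}_{c}$ of compactly supported points
(\cite[Thms.~37, 39]{GKV}). Suppose that the sets $L_{\eps}$ are compact and
that every net $x_{\eps}\in L_{\eps}$ represents a point of $X$. Then
$\sup_{L_{\eps}}|\partial^{\alpha}f_{\eps}|$ is moderate, as one sees by
evaluating where the supremum is attained. We use this without further
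comment.

Throughout, $n\ge2$, $m\ge1$, and $\M=\R^{m\times n}$. We write $B_{r}(x)$
for Euclidean balls, $\fint$ for averages, and $\Omega$ for a bounded open
subset of $\R^{n}$, with $d(x)=d(x,\Omega^{c})$.

\begin{defn}\label{def:class}
Let $\Lambda\ge2$ and $0<\beta\le1$. A function
$F:\Omega\times\R^{m}\times\M\to\R$, twice continuously differentiable in
its last variable $p$, is \emph{of class} $(\Lambda,\beta)$ if, for all
values of the arguments,
\begin{enumerate}
\item $\Lambda^{-1}|\xi|^{2}\le F_{pp}(x,u,p)\xi\cdot\xi\le\Lambda|\xi|^{2}$,
and $F_{pp}$ is $\Lambda$-Lipschitz in $p$;
\item $|F(x,u,0)|+|F_{p}(x,u,0)|\le\Lambda$;
\item $|F(x,u,p)-F(y,w,p)|\le\Lambda(|x-y|+|u-w|)^{\beta}(1+|p|^{2})$.
\end{enumerate}
A map $u\in H^{1}(\Omega,\R^{m})$ is a \emph{local minimizer} if
$\int_{\Omega}F(x,u,Du)\,dx$ cannot be lowered by adding to $u$ a compactly
supported $H^{1}$ map.
\end{defn}

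The letter $C$ denotes positive constants that depend only on $n$, $m$ and
$\beta$, and may change from line to line. Since $\Lambda\ge2$, each of them
is bounded by a power $\Lambda^{C}$. Definition \ref{def:class} implies
\begin{equation}\label{eq:growth}
\frac{|p|^{2}}{4\Lambda}-\Lambda^{C}\le F\le\Lambda^{C}(1+|p|^{2}),\qquad
|F_{p}|\le\Lambda(1+|p|).
\end{equation}
We fix the exponents
\[
\gamma=\frac{\beta}{n+1},\qquad\sigma=\frac{\gamma}{8}.
\]
For $B_{r}(x)\subseteq\Omega$ we put
\[
E(x,r)=\min_{p\in\M}\Bigl(\fint_{B_{r}(x)}|Du-p|^{2}\Bigr)^{1/2},\qquad
K(x,r)=\Bigl(\fint_{B_{r}(x)}(1+|Du|^{2})\Bigr)^{1/2},
\]
\[
H(x,r)=(rK(x,r))^{\gamma/2}K(x,r),\qquad\Theta(x,r)=E(x,r)+H(x,r).
\]
We write $E_{v}$ for the first of these quantities when it is formed with
another map $v$.

\section{Comparison with frozen integrands}

We start with integrands that depend on $p$ only. The following estimates
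are classical (cf.\ \cite{Giu}). We repeat the argument in order to see how
the constants depend on $\Lambda$.

\begin{lem}\label{lem:frozen}
Let $G\in\mathcal{C}^{2}(\M)$ satisfy $\Lambda^{-1}\le G''\le\Lambda$, and
let $v\in H^{1}(B_{r}(x),\R^{m})$ solve $\dv G'(Dv)=0$. Let $p_{0}\in\M$ and
$e=(\fint_{B_{r}(x)}|Dv-p_{0}|^{2})^{1/2}$. Then:
\begin{enumerate}
\item $r^{2}\fint_{B_{3r/4}(x)}|D^{2}v|^{2}\le\Lambda^{C}e^{2}$.
\item If $G''$ is $\Lambda$-Lipschitz and $0<\theta\le1/4$, then
$E_{v}(x,\theta r)\le\Lambda^{C}(\theta+\theta^{-n/2}e^{1/n})e$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $x=0$ and $r=1$.

(i) The difference quotients of $v(y)-p_{0}y$ solve linear systems in
divergence form with coefficients between $\Lambda^{-1}$ and $\Lambda$.
Caccioppoli's inequality for them gives the claim.

(ii) This is trivial if $e>1$, so let $e\le1$. The remainder
$T(p)=G'(p)-G'(p_{0})-G''(p_{0})(p-p_{0})$ satisfies
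\[
|T(p)|\le2\Lambda\min(|p-p_{0}|,|p-p_{0}|^{2})\le2\Lambda|p-p_{0}|^{1+1/n}.
\]
By (i) and the embedding $H^{1}\subseteq L^{2+2/n}$, we get
$\|T(Dv)\|_{L^{2}(B_{1/2})}\le\Lambda^{C}e^{1+1/n}$. Let
$w\in v+H_{0}^{1}(B_{1/2})$ solve $\dv(G''(p_{0})Dw)=0$. Testing both
equations with $v-w$ gives
\[
\|Dv-Dw\|_{L^{2}(B_{1/2})}\le\Lambda^{C}e^{1+1/n}.
\]
All derivatives of $w$ solve the same system with constant coefficients.
Finitely many applications of Caccioppoli's inequality, followed by
Sobolev's embedding, therefore give
\[
\sup_{B_{1/4}}|D^{2}w|\le\Lambda^{C}\|Dw-p_{0}\|_{L^{2}(B_{1/2})}
\le\Lambda^{C}e.
\]
The last two estimates imply (ii).
\end{proof}

The usual way of freezing $u$ in the integrand produces the error
$\int|u-u_{0}|^{\beta}|Du|^{2}$. To bound it one needs higher integrability
of $Du$. In the next proof this term never occurs, because we only freeze
the integrand at mollified gradients. The proof combines three familiar
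devices: De Giorgi's choice of a layer of small energy, Jensen's inequality
for mollifications, and the use of supporting planes in proofs of lower
semicontinuity (cf.\ \cite{Ser,Giu}).

\begin{prop}\label{prop:comparison}
Let $F$ be of class $(\Lambda,\beta)$, let $u$ be a local minimizer, and let
$B_{r}(x_{0})\subseteq\Omega$. Let $u_{0}$ be the mean of $u$ over this ball
and $G=F(x_{0},u_{0},\cdot)$. Then there is a solution
$v\in H^{1}(B_{r/4}(x_{0}),\R^{m})$ of $\dv G'(Dv)=0$ with
\[
\fint_{B_{r/4}(x_{0})}|Du-Dv|^{2}\le\Lambda^{C}H(x_{0},r)^{2}.
\]
\end{prop}

\begin{proof}
Write $K=K(x_{0},r)$ and $s=(rK)^{\gamma}$, so that $H(x_{0},r)^{2}=sK^{2}$.
If $s\ge1/8$ we can take $v=0$. So let $s<1/8$.

\emph{Normalization.} By \eqref{eq:growth} we can add a constant to $F$ so
that $F\ge0$. We then replace $u$ and $F$ by
\[
x\mapsto\frac{4}{rK}\bigl(u(x_{0}+\tfrac{r}{4}x)-u_{0}\bigr),\qquad
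(x,w,p)\mapsto K^{-2}F\bigl(x_{0}+\tfrac{r}{4}x,\,u_{0}+\tfrac{rK}{4}w,\,
Kp\bigr),
\]
and $G$ by the new $F(0,0,\cdot)$. Now $u$ is a local minimizer on $B_{4}$
with $\|u\|_{H^{1}(B_{4})}\le C$. Since $K\ge1$, we still have
\[
\Lambda^{-1}\le F_{pp}\le\Lambda,\qquad0\le F\le\Lambda^{C}(1+|p|^{2}),\qquad
|F_{p}|\le\Lambda(1+|p|).
\]
We have to find $v$ with $\|Du-Dv\|_{L^{2}(B_{1})}^{2}\le\Lambda^{C}s$.

Since $(rK)^{\beta}=s^{n+1}$, Definition \ref{def:class}(iii) gives
\begin{equation}\label{eq:freeze}
|F(x,w,p)-G(p)|\le\Lambda t(1+|p|^{2}),\qquad\text{where }t=s^{n+1}(1+|w|).
\end{equation}
We also have
\begin{equation}\label{eq:freezep}
|F_{p}(x,w,p)-G'(p)|^{2}\le\Lambda^{C}t(1+|p|^{2}).
\end{equation}
For $t>1$ this follows from the bound on $F_{p}$. For $t\le1$, apply
Taylor's formula to $F(x,w,\cdot)-G$ with an increment of length
$\sqrt{t}(1+|p|)$, and use \eqref{eq:freeze} and the bound on $F_{pp}$.

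By averaging over $R$, choose $R\in(2,3)$ such that
\[
\int_{\{R-4s<|x|<R+4s\}}(1+|Du|^{2})\le Cs.
\]
Let $\phi$ be a radial mollifier supported in $B_{s}$, with
$0\le\phi\le Cs^{-n}$, and write $u_{s}=u*\phi$. On the annulus
$A=\{R-2s<|x|<R+2s\}$ we have $\|u_{s}-u\|_{L^{2}(A)}^{2}\le Cs^{3}$. Hence,
for every Lipschitz function $\zeta$ with $0\le\zeta\le1$ and
$|D\zeta|\le C/s$,
\begin{equation}\label{eq:layer}
\int_{A}\bigl(1+|D(\zeta u_{s}+(1-\zeta)u)|^{2}\bigr)\le Cs.
\end{equation}
Let $v$ minimize $\int_{B_{R}}G(Dv)$ in $u+H_{0}^{1}(B_{R})$, and extend it
by $u$ to $B_{4}$. Then $\dv G'(Dv)=0$ in $B_{R}$ and
$\|v\|_{H^{1}(B_{4})}\le\Lambda^{C}$. Put $v_{s}=v*\phi$.

\emph{Step 1: an upper bound for the energy of $u$.} Take $\zeta=1$ on
$B_{R+s}$ and $\zeta=0$ outside $B_{R+2s}$, and compare $u$ with
$\zeta v_{s}+(1-\zeta)u$. Outside $B_{R+s}$ we have $v_{s}=u_{s}$, so by
\eqref{eq:layer} the competitor has energy at most $\Lambda^{C}s$ in
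$B_{R+2s}\setminus B_{R+s}$. Inside $B_{R+s}$ we have
$|v_{s}|\le\Lambda^{C}s^{-n/2}$. So \eqref{eq:freeze} and Jensen's
inequality give
\[
\int_{B_{R+s}}F(x,v_{s},Dv_{s})\le\int_{B_{R+s}}G(Dv_{s})+\Lambda^{C}s
\le\int_{B_{R+2s}}G(Dv)+\Lambda^{C}s.
\]
Since $v=u$ outside $B_{R}$, the minimality of $u$ yields
\begin{equation}\label{eq:step1}
\int_{B_{R+2s}}F(x,u,Du)\le\int_{B_{R}}G(Dv)+\Lambda^{C}s.
\end{equation}

\emph{Step 2: a lower bound for the energy of $u$.} Fix $y\in B_{R}$ and put
$P=Du_{s}(y)$, so that $|P|^{2}\le Cs^{-n}$. By uniform convexity, at almost
every $x$,
\[
F(x,u,Du)\ge F(x,u,P)+F_{p}(x,u,P)\cdot(Du-P)+\frac{|Du-P|^{2}}{2\Lambda}.
\]
By \eqref{eq:freeze}, \eqref{eq:freezep} and Young's inequality, the right
hand side is at least
\[
G(P)+G'(P)\cdot(Du-P)+\frac{|Du-P|^{2}}{4\Lambda}-\Lambda^{C}s(1+|u|).
\]
Multiply by $\phi(x-y)$ and integrate in $x$. The term that is linear in
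$Du-P$ has integral zero. Integrating next over $y\in B_{R}$ and using
$F\ge0$, we obtain
\begin{equation}\label{eq:step2}
\int_{B_{R+2s}}F(x,u,Du)\ge\int_{B_{R}}G(Du_{s})+\frac{Y}{4\Lambda}
-\Lambda^{C}s,
\end{equation}
where
\[
Y=\int_{B_{R}}\int\phi(x-y)\,|Du(x)-Du_{s}(y)|^{2}\,dx\,dy.
\]

\emph{Step 3: comparison of $u_{s}$ and $v$.} Take $\zeta=1$ on $B_{R-s}$
and $\zeta=0$ outside $B_{R}$. Then $w=\zeta u_{s}+(1-\zeta)u$ lies in
$v+H_{0}^{1}(B_{R})$. The equation for $v$ and uniform convexity give
\[
\int_{B_{R}}G(Dw)\ge\int_{B_{R}}G(Dv)+\frac{1}{2\Lambda}\int_{B_{R}}|Dw-Dv|^{2}.
\]
By \eqref{eq:layer} and $G\ge0$, it follows that
\begin{equation}\label{eq:step3}
\int_{B_{R}}G(Du_{s})\ge\int_{B_{R}}G(Dv)
+\frac{1}{2\Lambda}\int_{B_{R-s}}|Du_{s}-Dv|^{2}-\Lambda^{C}s.
\end{equation}

\emph{Conclusion.} Together, \eqref{eq:step1}, \eqref{eq:step2} and
\eqref{eq:step3} give
\[
Y+\int_{B_{R-s}}|Du_{s}-Dv|^{2}\le\Lambda^{C}s.
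\]
Write
\[
Du(x)-Dv(x)=(Du(x)-Du_{s}(y))+(Du_{s}(y)-Dv(y))+(Dv(y)-Dv(x)).
\]
Square this identity, multiply by $\phi(x-y)$, and integrate over
$x\in B_{1}$ and all $y$. The first two differences contribute at most
$\Lambda^{C}s$. The third contributes at most
$Cs^{2}\|D^{2}v\|_{L^{2}(B_{3/2})}^{2}\le\Lambda^{C}s^{2}$, by Lemma
\ref{lem:frozen}(i).
\end{proof}

\section{The regular set of a minimizer}

In this section $F$ is of class $(\Lambda,\beta)$, $u$ is a local minimizer,
and
\[
M=\int_{\Omega}(1+|Du|^{2}).
\]
In particular $|\Omega|\le M$. We first run Campanato's iteration, with a
threshold that is a power of $\Lambda$.

\begin{lem}\label{lem:criterion}
There is $C_{0}=C_{0}(n,m,\beta)$ with the following property. If
$B_{r}(x_{0})\subseteq\Omega$, $r\le1$ and
$\Theta(x_{0},r)\le\Lambda^{-C_{0}}$, then
\[
\|Du\|_{\mathcal{C}^{\gamma/4}(B_{r/2}(x_{0}))}\le\Lambda^{C}r^{-\gamma/2}.
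\]
\end{lem}

\begin{proof}
Fix $y\in B_{r/2}(x_{0})$ and omit it from the notation. Let $\rho\le r/2$.
Apply Proposition \ref{prop:comparison} on $B_{\rho}(y)$. Then apply Lemma
\ref{lem:frozen}(ii) on $B_{\rho/4}(y)$, with $p_{0}$ the mean of $Du$ over
$B_{\rho}(y)$, so that $e\le\Lambda^{C}\Theta(\rho)$. For $\theta\le1/16$ we
obtain
\[
E(\theta\rho)\le\Lambda^{C}\bigl(\theta+\theta^{-n/2}\Theta(\rho)^{1/n}\bigr)
\Theta(\rho)+\Lambda^{C}\theta^{-n/2}H(\rho).
\]
Fix $\theta$ as a negative power of $\Lambda$, so small that
$\theta^{\gamma/4}\le1/2$ and that the term $\Lambda^{C}\theta$ above is at
most $\theta^{\gamma/4}/4$. Then there is $C_{1}$ such that
\begin{equation}\label{eq:decay}
\Theta(\rho)\le\Lambda^{-C_{1}}\ \Longrightarrow\
E(\theta\rho)\le\tfrac{1}{2}\theta^{\gamma/4}E(\rho)+\Lambda^{C_{1}}H(\rho).
\end{equation}
By the triangle inequality we also have
\begin{equation}\label{eq:Kstep}
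K(\theta\rho)\le K(\rho)+\theta^{-n/2}E(\rho).
\end{equation}

Let $E_{j}$, $K_{j}$, $H_{j}$ be the values at the radius $\theta^{j}r/2$,
and put
\[
L=E_{0}+8\theta^{-\gamma/4}\Lambda^{C_{1}}H_{0}.
\]
Then $L\le\Lambda^{C}\Theta(x_{0},r)$. So we can choose $C_{0}$ such that
$2L\le\Lambda^{-C_{1}}$ and $2\theta^{-n/2}L\le1$. We claim that, for all
$j$,
\[
K_{j}\le2K_{0},\qquad E_{j}\le L\theta^{j\gamma/4}.
\]
This holds for $j=0$. Suppose it holds up to $j$. Then
$H_{j}\le4\theta^{j\gamma/2}H_{0}$ and $E_{j}+H_{j}\le2L$. So
\eqref{eq:decay} applies and gives $E_{j+1}\le L\theta^{(j+1)\gamma/4}$.
Summing \eqref{eq:Kstep} gives
$K_{j+1}\le K_{0}+2\theta^{-n/2}L\le2K_{0}$. This proves the claim.

Consequently $E(y,\rho)\le\Lambda^{C}(\rho/r)^{\gamma/4}$ for all
$y\in B_{r/2}(x_{0})$ and $\rho\le r/2$. Moreover, $|Du|\le CK(x_{0},r)$
almost everywhere in $B_{r/2}(x_{0})$, and $K(x_{0},r)\le r^{-\gamma/2}$
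because $H(x_{0},r)\le1$. The assertion follows from Campanato's
characterization of H\"older continuity (\cite[Ch.~2]{Giu}).
\end{proof}

A second use of Proposition \ref{prop:comparison} shows that the hypothesis
of this lemma holds at most points.

\begin{lem}\label{lem:measure}
For all $t,\eta\in(0,1]$,
\[
\bigl|\{y\in\Omega\mid d(y)\ge2\sqrt{t},\ \Theta(y,t)>\eta\}\bigr|
\le\Lambda^{C}\eta^{-2}Mt^{\sigma}.
\]
\end{lem}

\begin{proof}
Put $\rho=\sqrt{t}$ and $\Omega'=\{y\mid d(y)\ge2\rho\}$. Since
$|\Omega|\le M$, we may assume that $\rho\le1/16$.

If $H(y,t)>\eta/2$, then $K(y,t)^{2}>\frac{\eta}{2}t^{-\gamma/2}$. By
Fubini's theorem, $\int_{\Omega'}K(y,t)^{2}\,dy\le M$. So these points form
a set of measure at most $2\eta^{-1}Mt^{\gamma/2}$.

It remains to consider the points with $E(y,t)>\eta/2$. Let $(x_{i})$ be a
maximal $\rho/16$-separated family in $\Omega'$. The balls
$B_{\rho/16}(x_{i})$ cover $\Omega'$. The balls $B_{\rho}(x_{i})$ lie in
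$\Omega$ and have bounded overlap. Hence those with
$K(x_{i},\rho)^{2}>\rho^{-\gamma/4}$ have total measure at most
$CM\rho^{\gamma/4}$.

For every other $i$ we have
\[
H(x_{i},\rho)^{2}=\rho^{\gamma}K(x_{i},\rho)^{2+\gamma}\le\rho^{\gamma/4}.
\]
Proposition \ref{prop:comparison} and Lemma \ref{lem:frozen}(i), with
$p_{0}=0$, then provide a map $v$ such that
\[
\fint_{B_{\rho/8}(x_{i})}|Du-Dv|^{2}\le\Lambda^{C}\rho^{\gamma/4},\qquad
\fint_{B_{\rho/8}(x_{i})}|D^{2}v|^{2}\le\Lambda^{C}\rho^{-2-\gamma/4}.
\]
If $y\in B_{\rho/16}(x_{i})$, then $B_{t}(y)\subseteq B_{\rho/8}(x_{i})$,
and Poincar\'e's inequality gives
\[
E(y,t)^{2}\le2\fint_{B_{t}(y)}|Du-Dv|^{2}+Ct^{2}\fint_{B_{t}(y)}|D^{2}v|^{2}.
\]
Integrating in $y$ and using $t=\rho^{2}$, we find
\[
\int_{B_{\rho/16}(x_{i})}E(y,t)^{2}\,dy\le\Lambda^{C}\rho^{n+\gamma/4}.
\]
There are at most $CM\rho^{-n}$ indices $i$. Since
$\rho^{\gamma/4}=t^{\sigma}$, Chebyshev's inequality finishes the proof.
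\end{proof}

The classical singular set is not the right set to remove. A smooth
minimizer can have very large derivatives although its singular set is
empty. We therefore construct a larger set, whose distance function controls
the estimates. Bounds for the volume of the set where a solution is
irregular at a given scale are familiar from the work of Cheeger and Naber
\cite{CN}.

\begin{thm}\label{thm:quantitative}
There is a relatively closed set $S\subseteq\Omega$ with the following
properties.
\begin{enumerate}
\item For all $r,\lambda\in(0,1]$,
\[
\bigl|\{x\in\Omega\mid d(x)\ge\lambda,\ d(x,S)<r\}\bigr|
\le\Lambda^{C}M\,(r/\lambda^{2})^{\sigma}.
\]
\item If $x\in\Omega\setminus S$ and $\delta=\min(1,d(x),d(x,S))$, then
\[
\|Du\|_{\mathcal{C}^{\gamma/4}(B_{\delta^{2}/64}(x))}\le\Lambda^{C}/\delta.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $r_{j}=2^{-j}$ for $j\ge1$. Call $j$ \emph{admissible} for $x$ if
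$d(x)\ge4\sqrt{r_{j}}$. Let $\Sigma_{j}$ be the set of all $x\in\Omega$ for
which $j$ is admissible and
\[
\Theta(x,r_{i})>\Lambda^{-C_{0}}\quad\text{for every }i\le j
\text{ that is admissible for }x.
\]
Note that if $x\in\Sigma_{j}$ and $i\le j$ is admissible for $x$, then
$x\in\Sigma_{i}$. Let $Z_{j}$ be a maximal $r_{j}$-separated subset of
$\Sigma_{j}$, and let $S$ be the closure of $\bigcup_{j}Z_{j}$ in $\Omega$.

If $x\in Z_{j}$ and $|y-x|<r_{j}/2$, then $d(y)\ge2\sqrt{2r_{j}}$ and
$B_{r_{j}}(x)\subseteq B_{2r_{j}}(y)$. Hence
$C\,\Theta(y,2r_{j})\ge\Theta(x,r_{j})>\Lambda^{-C_{0}}$. The balls
$B_{r_{j}/2}(x)$, $x\in Z_{j}$, are disjoint, so Lemma \ref{lem:measure}
gives
\begin{equation}\label{eq:count}
\#Z_{j}\le\Lambda^{C}Mr_{j}^{\sigma-n}.
\end{equation}

(i) Since $|\Omega|\le M$, we may assume that $r\le\lambda^{2}/256$. Choose
$i$ with $r_{i+1}<r\le r_{i}$. Let $d(x)\ge\lambda$ and $d(x,S)<r$. Then
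$|x-z|<r$ for some $j$ and some $z\in Z_{j}$, and
$d(z)\ge\lambda/2\ge4\sqrt{r_{i}}$. If $j\ge i$, it follows that
$z\in\Sigma_{i}$, so that $d(z,Z_{i})<r_{i}$. In every case, $x$ lies within
$2r_{i}$ of $Z_{1}\cup\dots\cup Z_{i}$. By \eqref{eq:count} this union has
at most $\Lambda^{C}Mr_{i}^{\sigma-n}$ points, which gives (i).

(ii) Choose $j$ with $\delta^{2}/32<r_{j}\le\delta^{2}/16$. This $j$ is
admissible for $x$. Since $d(x,Z_{j})\ge\delta>r_{j}$, we have
$x\notin\Sigma_{j}$. Hence $\Theta(x,r_{i})\le\Lambda^{-C_{0}}$ for some
admissible $i\le j$. Now apply Lemma \ref{lem:criterion} on $B_{r_{i}}(x)$.
\end{proof}

\begin{cor}\label{cor:dimension}
Let $F$ be of class $(\Lambda,\beta)$. The gradient of a local minimizer is
locally H\"older continuous outside a relatively closed set whose Hausdorff
dimension, and local upper Minkowski dimension, is at most
\[
n-\frac{\beta}{8(n+1)}.
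\]
This bound is independent of $\Lambda$ and $m$.
\end{cor}

\begin{rem}
For general integrands of quadratic growth, the bound of \cite{KM} is
$n-\min(\beta,q-2)$, where $q>2$ is the exponent supplied by Gehring's
lemma. That bound does not need Lipschitz continuity of $F_{pp}$, and it is
the better one when $q-2$ is not small. However, it tends to $n$ as the
ellipticity ratio tends to infinity.
\end{rem}

\section{Generalized smooth minimizers}

We now let all data depend on $\eps$.

\begin{defn}\label{def:problem}
A \emph{regular variational problem} consists of:
\begin{enumerate}
\item a net of non-empty open sets
$\Omega_{\eps}\subseteq B_{R_{\eps}}(0)\subseteq\R^{n}$, with $(R_{\eps})$
moderate;
\item a net $F_{\eps}\in\cinfty(\Omega_{\eps}\times\R^{m}\times\M)$ that
defines a GSF $F$ on
$\sint{\Omega_{\eps}}\times\Rtil^{m}\times\Rtil^{m\times n}$, where
$F_{\eps}$ is of class $(\Lambda_{\eps},\beta)$ for a moderate net
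$(\Lambda_{\eps})$ and a fixed $\beta$;
\item a net $g_{\eps}\in H^{1}(\Omega_{\eps},\R^{m})$ with moderate norm.
\end{enumerate}
A net $v=(v_{\eps})$ is \emph{admissible} if
$v_{\eps}\in g_{\eps}+H_{0}^{1}(\Omega_{\eps},\R^{m})$ and its $H^{1}$ norm
is moderate. Its energy is
\[
J(v)=[J_{\eps}(v_{\eps})]\in\Rtil,\qquad
J_{\eps}(v_{\eps})=\int_{\Omega_{\eps}}F_{\eps}(x,v_{\eps},Dv_{\eps})\,dx.
\]
An admissible net $u$ is a \emph{minimizer} if $J(u)\le J(v)$ for every
admissible $v$.
\end{defn}

\begin{example}\label{exa:problems}\
\begin{enumerate}
\item Let $F_{0}\ge0$ be any Borel function on $\R^{n}\times\R^{m}\times\M$
that is convex in $p$, with $F_{0}(\cdot,\cdot,0)$ bounded. Replace it by
$\inf_{p'}(F_{0}(x,u,p')+|p-p'|/\eps)$, mollify in all variables at scale
$\eps$, and add $\eps|p|^{2}$. The result satisfies Definition
\ref{def:problem}(ii) with $\beta=1$. Thus integrands that are degenerate,
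of arbitrary growth, or discontinuous in $x$ and $u$ all give rise to
regular problems.
\item The quadratic integrands $a_{\eps}(x,u)p\cdot p$ are covered whenever
$a_{\eps}\ge\eps^{N}$ and each derivative of $a_{\eps}$ has a moderate
supremum. This includes the energy of maps between generalized Riemannian
metrics given in global charts.
\item \label{enu:force}Let $\Omega_{\eps}=\Omega$ be fixed and
$f\in\gs(\R^{n})^{m}$, for instance an embedded distribution. Integration in
$x_{1}$ gives $h\in\gs(\R^{n})^{m\times n}$ with $\dv h=f$. On admissible
nets, $-\int f\cdot v$ and $\int h\cdot Dv$ differ by a constant. So a term
$-f\cdot u$ may be added to the integrand.
\end{enumerate}
\end{example}

\begin{defn}
A net of relatively closed sets $S_{\eps}\subseteq\Omega_{\eps}$ is
\emph{thin} if there is $N$ such that, for small $\eps$ and all
$r,\lambda\in(0,1]$,
\[
\bigl|\{x\in\Omega_{\eps}\mid d(x,\Omega_{\eps}^{c})\ge\lambda,\
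d(x,S_{\eps})<r\}\bigr|\le\eps^{-N}(r/\lambda^{2})^{\sigma}.
\]
\end{defn}

\begin{lem}\label{lem:dense}
If $(S_{\eps})$ is thin, then $\sint{\Omega_{\eps}\setminus S_{\eps}}$ is
sharply dense in $\sint{\Omega_{\eps}}$.
\end{lem}

\begin{proof}
Let $[x_{\eps}]\in\sint{\Omega_{\eps}}$. For every large $q$ we have
$d(x_{\eps},\Omega_{\eps}^{c})\ge2\eps^{q}$ for small $\eps$. Take
$\lambda=\eps^{q}$ and $r=\eps^{l}$. If $l$ is large, the measure of
$B_{\lambda}(x_{\eps})$ exceeds $\eps^{-N}(r/\lambda^{2})^{\sigma}$ for
small $\eps$. So this ball contains a point $y_{\eps}$ with
$d(y_{\eps},S_{\eps})\ge\eps^{l}$. Then
$[y_{\eps}]\in\sint{\Omega_{\eps}\setminus S_{\eps}}$ and
$|y_{\eps}-x_{\eps}|\le\eps^{q}$.
\end{proof}

It remains to pass from the first derivatives to all derivatives. Wherever a
minimizer of $J_{\eps}$ has a H\"older continuous gradient, it solves the
Euler--Lagrange system and is smooth, by classical Schauder theory. We need
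the following quantitative version.

\begin{lem}\label{lem:bootstrap}
Consider a regular problem, let $u_{\eps}$ minimize $J_{\eps}$ in
$g_{\eps}+H_{0}^{1}$, and let $[x_{\eps}]\in\sint{\Omega_{\eps}}$. Suppose
that $\|u_{\eps}\|_{\mathcal{C}^{1,\alpha}(B_{\rho_{\eps}}(x_{\eps}))}$ is
moderate for some $\alpha>0$ and some invertible radius $\rho_{\eps}$. Then
all derivatives of $u_{\eps}$ at $x_{\eps}$ are moderate.
\end{lem}

\begin{proof}
We omit the index $\eps$, and shrink $\rho$ so that
$B_{2\rho}(x)\subseteq\Omega$. Suppose that
$\|u\|_{\mathcal{C}^{k,\alpha}(B_{\rho}(x))}$ is moderate for some $k\ge1$.
We show that the same holds for $k+1$, with a smaller $\alpha$ and a smaller
invertible radius. The lemma then follows by induction.

Let $v$ be a partial derivative of $u$ of order $k$. Differentiate the
system $\dv F_{p}(x,u,Du)=F_{u}(x,u,Du)$ accordingly, and write the last
derivative on the right hand side as a divergence. This gives
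\[
\dv(aDv+h)=0,\qquad a=F_{pp}(x,u,Du).
\]
Here $h$ is a polynomial in the derivatives of $u$ of order at most $k$, and
in derivatives of $F$ evaluated at $(x,u,Du)$. Since $F$ is a GSF, $a$ and
$h$ have moderate $\mathcal{C}^{\alpha}$ norms on $B_{\rho}(x)$. By
Caccioppoli's inequality, $\|Dv\|_{L^{2}(B_{\rho/2}(x))}$ is moderate.

For every $L\ge1$, the map $v/L$ is a local minimizer on $B_{\rho/2}(x)$ for
the integrand
\[
(y,p)\mapsto\tfrac{1}{2}a(y)p\cdot p+L^{-1}h(y)\cdot p.
\]
This integrand is of class $(\Lambda',\alpha)$, with $\Lambda'$ moderate and
independent of $L$. We apply Lemma \ref{lem:criterion} to it, with $\alpha$
in place of $\beta$, and write $\eta=(\Lambda')^{-C_{0}}$ for the threshold.
First choose an invertible radius $r\le\rho/2$ with
$2(2r)^{\gamma/2}\le\eta/2$. Then choose a moderate $L$ with
$L^{-1}(\fint_{B_{r}(x)}|Dv|^{2})^{1/2}\le\eta/2$. For $v/L$ we now have
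$K(x,r)\le2$ and $\Theta(x,r)\le\eta$. Hence $Dv$ has a moderate H\"older
norm on $B_{r/2}(x)$, with exponent $\alpha/(4n+4)$.
\end{proof}

We can now prove the existence theorem.

\begin{thm}\label{thm:main}
Every regular variational problem has a minimizer $(u_{\eps})$ with the
following properties.
\begin{enumerate}
\item There is a thin net $(S_{\eps})$ such that
$u_{\eps}\in\cinfty(\Omega_{\eps}\setminus S_{\eps},\R^{m})$ defines a GSF
$u$ on the strongly internal set
\[
X=\sint{\Omega_{\eps}\setminus S_{\eps}},
\]
which is sharply open and dense in $\sint{\Omega_{\eps}}$.
\item The Euler--Lagrange system $\dv F_{p}(x,u,Du)=F_{u}(x,u,Du)$ holds at
every point of $X$.
\item If the $F_{\eps}$ do not depend on $u$, then every other minimizer
differs from $(u_{\eps})$ by a net that is negligible in $H^{1}$. If it
defines a GSF on a sharply open set $X'$, this GSF equals $u$ on
$X\cap X'$.
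\end{enumerate}
In fact, every net of minimizers of the functionals $J_{\eps}$ in
$g_{\eps}+H_{0}^{1}$ has these properties.
\end{thm}

\begin{proof}
For fixed $\eps$, the integrand is continuous, convex in $p$ and coercive.
So $J_{\eps}$ has a minimizer $u_{\eps}$ in $g_{\eps}+H_{0}^{1}$, by the
direct method (\cite[Ch.~4]{Giu}). From
$J_{\eps}(u_{\eps})\le J_{\eps}(g_{\eps})$ and \eqref{eq:growth} we see that
$M_{\eps}=\int_{\Omega_{\eps}}(1+|Du_{\eps}|^{2})$ is moderate. By
Poincar\'e's inequality, so is $\|u_{\eps}\|_{H^{1}}$. Thus $(u_{\eps})$ is
admissible, and it is a minimizer.

(i) Let $S_{\eps}$ be the set given by Theorem \ref{thm:quantitative}. The
exponents $\sigma$ and $C$ in that theorem do not depend on $\eps$, so
$(S_{\eps})$ is thin. By Lemma \ref{lem:dense}, $X$ is dense. On
$\Omega_{\eps}\setminus S_{\eps}$ the gradient of $u_{\eps}$ is locally
H\"older continuous, so $u_{\eps}$ is smooth there.

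Let $[x_{\eps}]\in X$. Then
$\delta_{\eps}=\min(1,d(x_{\eps},\Omega_{\eps}^{c}),d(x_{\eps},S_{\eps}))$
is an invertible radius. By Theorem \ref{thm:quantitative}(ii), $Du_{\eps}$
has a moderate $\mathcal{C}^{\gamma/4}$ norm on the ball of radius
$\delta_{\eps}^{2}/64$ around $x_{\eps}$. The mean of $u_{\eps}$ over this
ball is moderate as well. By Lemma \ref{lem:bootstrap}, all derivatives of
$u_{\eps}$ at $x_{\eps}$ are moderate. Hence $(u_{\eps})$ defines a GSF on
$X$.

(ii) The system holds on $\Omega_{\eps}\setminus S_{\eps}$ for every $\eps$,
and both of its sides define GSF on $X$.

(iii) For every admissible $v$, the weak Euler--Lagrange equation and
uniform convexity give
\[
J_{\eps}(v_{\eps})-J_{\eps}(u_{\eps})\ge\frac{1}{2\Lambda_{\eps}}
\|Dv_{\eps}-Du_{\eps}\|_{L^{2}}^{2}.
\]
If $v$ is a minimizer, the left hand side is negligible, and hence so is the
$H^{1}$ norm of $w_{\eps}=v_{\eps}-u_{\eps}$. Now let
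$[x_{\eps}]\in X\cap X'$. Then $|Dw_{\eps}|\le\eps^{-N}$ on a ball of
invertible radius around $x_{\eps}$. For every large $q$ and small $\eps$,
it follows that
\[
|w_{\eps}(x_{\eps})|\le\eps^{q-N}+C\eps^{-qn/2}\|w_{\eps}\|_{L^{2}}.
\]
So $(w_{\eps}(x_{\eps}))$ is negligible.
\end{proof}

\section{Minimizers in the Colombeau algebra}

For scalar problems the classical minimizers are smooth, by the theorem of
De Giorgi and Nash. One might therefore expect that the sets $S_{\eps}$ can
be omitted in this case. We show that they cannot.

Let $m=1$, let $\Omega$ be fixed, and consider the regular problems
\begin{equation}\label{eq:scalar}
J(v)=\int_{\Omega}\bigl(F(\nabla v)-fv\bigr)\,dx,\qquad f\in\gs(\R^{n}),
\end{equation}
where $F_{\eps}$ depends on $p$ only (see Example
\ref{exa:problems}\ref{enu:force}). Let $(\mu_{\eps})$ be a moderate net
with $\mu_{\eps}\ge1$, and put $\mu=[\mu_{\eps}]$. We say that the
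\emph{ellipticity ratio is at most $\mu$} if
$\lambda_{\eps}\le F_{\eps}''\le\mu_{\eps}\lambda_{\eps}$ for some
$\lambda_{\eps}>0$. A minimizer $(v_{\eps})$ \emph{is a Colombeau function
on} an open set $\omega\subseteq\Omega$ if there is
$[\tilde{v}_{\eps}]\in\gs(\omega)$ such that $v_{\eps}-\tilde{v}_{\eps}$ is
negligible in $L^{2}(L)$ for every compact $L\subseteq\omega$.

We need homogeneous solutions whose degree is close to one. We find them by
separating variables in the hodograph plane, as is done for the $p$-Laplace
equation in \cite{Ar,IM}.

\begin{lem}\label{lem:homogeneous}
For every $\alpha_{0}>0$ there are $F,U\in\cinfty(\R^{2}\setminus\{0\})$ and
$\alpha\in(0,\alpha_{0})$ such that:
\begin{enumerate}
\item $F$ is positively homogeneous of degree $2$, and $F''$ is positive
definite;
\item $U$ is positively homogeneous of degree $1+\alpha$, and
$\nabla U\ne0$;
\item $\dv F'(\nabla U)=0$.
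\end{enumerate}
\end{lem}

\begin{proof}
Write $v^{\perp}=(-v_{2},v_{1})$ and $v\wedge w=v^{\perp}\cdot w$. Take a
norm on $\R^{2}$ whose unit circle is smooth, positively curved and
symmetric in both axes, and let $F$ be half its square. Parametrize the unit
circle counterclockwise by arc length as $P(s)$, $s\in\R/4\ell\mathbb{Z}$,
with $P(0)$ on the positive first axis. Put $Q=F'(P)$. Then $Q\cdot P=1$ and
$Q\cdot P'=0$. Hence
\[
P'=aQ^{\perp},\qquad Q'=bP^{\perp},\qquad\text{where }
a=1/|Q|,\quad b=Q\wedge Q'>0.
\]
In the basis $P,P'$, the form $F''(P)$ is diagonal with entries $1$ and
$ab$. This gives (i).

Let $\nu^{2}$, $\nu>0$, be the first eigenvalue of
\[
-(\phi'/a)'=\nu^{2}b\phi,\qquad\phi(0)=\phi(\ell)=0,
\]
and let $\phi$ be an eigenfunction. Since
$\phi(s)^{2}\le\min(s,\ell-s)\int_{0}^{\ell}\phi'^{2}$, we have
\[
\nu^{-2}\le\max a\cdot\int_{0}^{\ell}b(s)\min(s,\ell-s)\,ds.
\]
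Let the unit circle tend to the square $|p_{1}|+|p_{2}|=1$. Then $a\le|P|$
stays bounded. So does $\int_{0}^{\ell}b$, which is twice the area swept out
by $Q$. Moreover, $Q\to(1,1)$ locally uniformly on $(0,\sqrt{2})$, so the
measure $b\,ds$ concentrates at the endpoints. Hence $\nu\to\infty$, and we
can fix the norm so that $\alpha=1/(\nu-1)$ lies in $(0,\alpha_{0})$.

The functions $a$ and $b$ are even about $0$ and about $\ell$. So $\phi$
extends by odd reflection to a smooth periodic solution, with four zeros in
$\R/4\ell\mathbb{Z}$. With $\psi=\phi'/(\nu a)$ we have $\phi'=\nu a\psi$
and $\psi'=-\nu b\phi$. Put $Z=\phi Q+\psi P^{\perp}$. Then
\[
Z'=(\nu-1)(a\psi Q-b\phi P^{\perp}),\qquad
Z\wedge Z'=-(\nu-1)(a\psi^{2}+b\phi^{2})<0.
\]
The vector $(\phi,\psi)$ makes two clockwise turns. The frame
$(Q,P^{\perp})$ is homotopic to $(P,P^{\perp})$, which makes one
counterclockwise turn. So $Z$ has winding number $-1$, and
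\[
x(\rho,s)=\rho^{\nu-1}Z(s),\qquad\rho>0,
\]
is a diffeomorphism onto $\R^{2}\setminus\{0\}$. Direct computation gives
\[
\rho P\cdot dx=\tfrac{\nu-1}{\nu}\,d(\rho^{\nu}\phi),\qquad
\rho Q^{\perp}\cdot dx=\tfrac{\nu-1}{\nu}\,d(\rho^{\nu}\psi).
\]
By the first identity, $U=\frac{\nu-1}{\nu}\rho^{\nu}\phi$ has gradient
$\rho P\ne0$. It is homogeneous in $x$ of degree $\nu/(\nu-1)=1+\alpha$. By
the second identity, $F'(\nabla U)=\rho Q$ is divergence free.
\end{proof}

\begin{thm}\label{thm:colombeau}\
\begin{enumerate}
\item If $\mu$ is finite, then every problem \eqref{eq:scalar} with
ellipticity ratio at most $\mu$ has a minimizer in $\gs(\Omega)$.
\item If $\mu$ is not finite and $n=2$, then there is a problem
\eqref{eq:scalar} with ellipticity ratio at most $\mu$ and $g=0$, none of
whose minimizers is a Colombeau function on any non-empty open subset of
$\Omega$.
\end{enumerate}
\end{thm}

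\begin{proof}
(i) Let $u_{\eps}$ minimize $J_{\eps}$. Its derivatives lie in
$H_{\mathrm{loc}}^{1}$ and satisfy
\[
\dv\bigl(F_{\eps}''(\nabla u_{\eps})\nabla\partial_{i}u_{\eps}\bigr)
=-\partial_{i}f_{\eps}.
\]
After division by $\lambda_{\eps}\ge(\mu_{\eps}\Lambda_{\eps})^{-1}$, the
coefficients have eigenvalues in $[1,\mu_{\eps}]$. Since $\mu$ is finite,
the De Giorgi--Nash estimate (\cite[Thm.~8.24]{GT}) holds with an exponent
$\alpha>0$ and a constant that do not depend on $\eps$, for small $\eps$. So
$u_{\eps}$ has a moderate $\mathcal{C}^{1,\alpha}$ norm on every ball
compactly contained in $\Omega$. By Lemma \ref{lem:bootstrap}, $(u_{\eps})$
defines a GSF on $\widetilde{\Omega}_{c}$.

(ii) \emph{The integrand.} For $k\ge2$, let $F^{k}$, $U^{k}$ and
$\alpha_{k}<1/k$ be given by Lemma \ref{lem:homogeneous}. Choose $\delta>0$
with $F^{k}\ge4\delta|p|^{2}$. Let $\widehat{F}^{k}$ be a regularized
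maximum of $F^{k}$ and $\delta(|p|^{2}+1)$ that equals $F^{k}$ for
$|p|\ge1$, and equals $\delta(|p|^{2}+1)$ near $0$. It is smooth and
uniformly convex, and each of its derivatives of order at least two is
bounded.

Choose $c_{k}>0$ such that $|\nabla U^{k}(x)|\ge c_{k}|x|^{\alpha_{k}}$ and
$\fint_{B_{1}}|U^{k}-A|^{2}\ge c_{k}^{2}$ for all affine functions $A$. Fix
$\chi\in\cinfty_{c}(B_{1/2})$ with $\chi=1$ on $B_{1/4}$, and put
$V^{k}=\chi U^{k}$.

Since $\mu$ is not finite, there is a set $I_{0}\subseteq I$, accumulating
at $0$, on which $\mu_{\eps}\to\infty$. For $\eps\notin I_{0}$ we take
$F_{\eps}=|p|^{2}/2$ and $f_{\eps}=w_{\eps}=0$. For small $\eps\in I_{0}$,
let $k=k(\eps)\to\infty$ so slowly that $\widehat{F}^{k}$ has ellipticity
ratio at most $\mu_{\eps}$, and that the following numbers are at most
$\eps^{-1/2}$:
\begin{itemize}[leftmargin=2em]
\item $1/c_{k}$, $\|V^{k}\|_{\mathcal{C}^{1}}$, and
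$\|V^{k}\|_{\mathcal{C}^{k}(\R^{2}\setminus B_{1/8})}$;
\item $|\widehat{F}^{k}(0)|$, $|(\widehat{F}^{k})'(0)|$, the supremum of
$|((\widehat{F}^{k})'')^{-1}|$, and the suprema of the derivatives of
$\widehat{F}^{k}$ of orders $2,\dots,k$.
\end{itemize}
Put $F_{\eps}(p)=\eps^{2}\widehat{F}^{k}(p/\eps)$. This net satisfies
Definition \ref{def:problem}(ii), its ellipticity ratio is at most $\mu$,
and $F_{\eps}(p)=F^{k}(p)$ for $|p|\ge\eps$.

\emph{The right hand side.} Let
$\Gamma_{\eps}=\{y\in\eps\mathbb{Z}^{2}\mid B_{\eps}(y)\subseteq\Omega\}$ and
\[
w_{\eps}(x)=\sum_{y\in\Gamma_{\eps}}\eps V^{k}\Bigl(\frac{x-y}{\eps}\Bigr).
\]
If $y\in\Gamma_{\eps}$ and $\eps^{1+k/2}\le|x-y|\le\eps/4$, then
\[
|\nabla w_{\eps}(x)|\ge\eps^{1/2}(|x-y|/\eps)^{1/k}\ge\eps.
\]
Let $W_{\eps}$ be the field that equals $(F^{k})'(\nabla w_{\eps})$ on the
discs $B_{\eps/4}(y)$, $y\in\Gamma_{\eps}$, and
$F_{\eps}'(\nabla w_{\eps})$ elsewhere. Put $f_{\eps}=-\dv W_{\eps}$.

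On these discs, $W_{\eps}$ is continuous and divergence free away from the
centres, so $f_{\eps}=0$ there. Outside the discs $B_{\eps/8}(y)$, the field
$W_{\eps}$ equals $F_{\eps}'(\nabla w_{\eps})$, and each of its derivatives
has a moderate supremum. Hence $[f_{\eps}]\in\gs(\R^{2})$.

\emph{The minimizers.} The field
$T_{\eps}=F_{\eps}'(\nabla w_{\eps})-W_{\eps}$ has a moderate supremum. It
is supported in $O(\eps^{-2})$ discs of radius $\eps^{1+k/2}$. Since
$k(\eps)\to\infty$, its $L^{2}$ norm is negligible. For every admissible
$v$, uniform convexity gives
\begin{align*}
J_{\eps}(v_{\eps})-J_{\eps}(w_{\eps})
&\ge\int_{\Omega}T_{\eps}\cdot\nabla(v_{\eps}-w_{\eps})
+\frac{1}{2\Lambda_{\eps}}\|\nabla(v_{\eps}-w_{\eps})\|_{L^{2}}^{2}\\
&\ge\frac{1}{4\Lambda_{\eps}}\|\nabla(v_{\eps}-w_{\eps})\|_{L^{2}}^{2}
-\Lambda_{\eps}\|T_{\eps}\|_{L^{2}}^{2}.
\end{align*}
So $(w_{\eps})$ is a minimizer, and every minimizer differs from it by a net
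that is negligible in $H^{1}$.

Suppose that some minimizer is a Colombeau function on $\omega\ne\emptyset$.
Then so is $(w_{\eps})$, say with $[\tilde{v}_{\eps}]\in\gs(\omega)$. For
small $\eps\in I_{0}$, choose $y_{\eps}\in\Gamma_{\eps}$ in a fixed compact
subset of $\omega$. By Taylor's formula there is $N$ such that, for every
$q\ge2$ and $r=\eps^{q}$, the function $\tilde{v}_{\eps}$ is within
$\eps^{-N}r^{2}$ of an affine function on $B_{r}(y_{\eps})$. On the other
hand, $w_{\eps}(y_{\eps}+x)=\eps^{-\alpha_{k}}U^{k}(x)$ on this disc. Hence,
for every affine function $A$,
\[
\Bigl(\fint_{B_{r}(y_{\eps})}|w_{\eps}-A|^{2}\Bigr)^{1/2}
\ge c_{k}r^{1+\alpha_{k}}\ge\eps r^{3/2}.
\]
It follows that $\eps^{1+3q/2}\le\eps^{2q-N}$, up to a negligible term, as
$\eps\to0$ in $I_{0}$. This is false for $q>2N+2$.
\end{proof}

\begin{rem}
By convexity, an admissible net that solves $-\dv F'(\nabla v)=f$ up to a
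negligible net in $H^{-1}$ is a minimizer. So the Dirichlet problem in
Theorem \ref{thm:colombeau}(ii) has no solution that is a Colombeau
function. If $\mu$ is infinite, we can take $I_{0}=I$. The last step of the
proof then shows that the domain $X$ in Theorem \ref{thm:main} contains no
point $[y_{\eps}]\in\widetilde{\Omega}_{c}$ with $y_{\eps}\in\Gamma_{\eps}$.
Thus $X$ is open and dense in $\sint{\Omega}$ for the sharp topology, but it
contains no non-empty subset of $\widetilde{\Omega}_{c}$ that is open in the
Fermat topology.
\end{rem}

\end{document}
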